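\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{{\rm H}}
\newcommand{\ext}{{\rm ext}}
\begin{document}

\title{Charged Myers-Perry black holes in Born-Infeld and Maxwell electrodynamics: existence for all charges in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By minimizing the mass, we prove that asymptotically flat charged rotating black holes with equal angular momenta exist in Einstein-Born-Infeld theory in every odd dimension $D\geq5$. The result is nonperturbative. It holds for every nonzero charge and angular momentum and every Born-Infeld parameter $\beta$, including the Einstein-Maxwell case $\beta=\infty$. The masses that occur fill a half-line, whose endpoint is an extremal black hole. We derive an explicit lower bound on the horizon area. All areas allowed by it are realized if $D=5$, if $\beta=\infty$, or if the charge is above a critical value. We also prove that the gyromagnetic ratio is always positive, so that its change of sign in third-order perturbation theory does not occur for the exact solutions.
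\end{abstract}
\maketitle

\section{Introduction}

The rotating vacuum black holes of Myers and Perry \cite{MP} are known in closed form in every dimension $D$. Their electrically charged counterparts are not known in closed form for $D>4$, even in Einstein-Maxwell theory. Most work on them assumes odd $D$ and equal angular momenta, for which the field equations become ordinary differential equations.

In Einstein-Maxwell theory these equations have been solved perturbatively for slow rotation \cite{Aliev} and for small charge \cite{Navarro,AKN}. Mao and L\"u \cite{MaoLu} recently reached fourth order in the charge for $D=7$, partly numerically. The solutions at finite charge are numerical \cite{KNV,BKN,HS}, and mathematical aspects of the five-dimensional equations are studied in \cite{Frob}. The extremal near-horizon geometries are known exactly \cite{KL,BKN,CL}. They form two branches, and on one of them the area is proportional to the angular momentum. Bl\'azquez-Salcedo, Kunz and Navarro-L\'erida \cite{BKN} found numerically that only part of each branch extends to an asymptotically flat spacetime. A near-horizon solution therefore does not establish that a black hole exists.

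For Born-Infeld electrodynamics, extremal solutions were obtained to third order in the charge for $D=5$ in \cite{ALS}, and for all odd $D$ by Allahverdizadeh, Hendi, Lemos and Sheykhi \cite{AHLS}. At that order the gyromagnetic ratio becomes negative when the Born-Infeld parameter $\beta$ is small. In four dimensions, rotating solutions and their near-horizon geometries have been studied numerically and perturbatively \cite{CW,HHK}. For $D>4$ we know of no existence proof in either theory.

In this paper we give one, for all odd $D\geq5$, all $0<\beta\leq\infty$, and all nonzero charges and angular momenta. It covers extremal and non-extremal black holes. We use the principle that stationary black holes extremize the mass at fixed area and charges \cite{Hawking,SW}, with the area radius as coordinate, as in the treatment of gravitating monopoles in \cite{NWP}. Related inequalities are the Penrose inequality for cohomogeneity-one data \cite{KK} and the vacuum area-angular momentum inequality \cite{Hollands}. The main task is to show that the minimum is attained by a smooth solution with a horizon, although the Born-Infeld energy grows only linearly with the magnetic field.

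Section \ref{basic} contains the reduced field equations. In Sec.~\ref{phys} we prove that the gyromagnetic ratio is positive, classify the extremal horizons and bound the area. In Sec.~\ref{mass} we give a variational formula for the mass and deduce the existence theorem. We conclude in Sec.~\ref{concl}. The minimizer is constructed in the Appendix.

\section{Metric and basic equations\label{basic}}

We take the Lagrangian $(\mathcal R+L)/16\pi G_D$, where $\mathcal R$ is the Ricci scalar and
\begin{equation}
L=4\beta^2\Big(1-\sqrt{1+F/2\beta^2}\Big),\qquad F=F_{\mu\nu}F^{\mu\nu}.
\end{equation}
Its field equations are those of \cite{AHLS}, and $L=-F$ for $\beta=\infty$. Put $D=2n+3$ and $d=D-2=2n+1$. The ansatz for equal angular momenta \cite{KNV,AHLS} can be written as
\begin{align}
\dd s^2&=-N^2\dd t^2+\dd\rho^2+h^2(\dd\psi+\mathcal A-w\,\dd t)^2+r^2\dd s^2_{\mathbb{CP}^n},\nonumber\\
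A&=\Phi\,\dd t+a\,(\dd\psi+\mathcal A).\label{ansatz}
\end{align}
Here $(\dd\psi+\mathcal A)^2+\dd s^2_{\mathbb{CP}^n}$ is the metric of the unit sphere $S^d$, whose area we call $\Sigma_d$. All functions depend only on $\rho$, and a prime denotes $\dd/\dd\rho$. We define
\begin{gather}
V=R^d=hr^{2n},\qquad s=e^{\sigma}=h/r,\qquad H=V'/V,\qquad \nu=N'/N,\nonumber\\
b=\frac{\sqrt n\,h}{r^2},\qquad B_0=\frac{2\sqrt n\,a}{r^2},\qquad B_1=\frac{a'}{h},\qquad B^2=B_0^2+B_1^2 .
\end{gather}
Thus $h=Re^{2n\sigma/d}$ and $r=Re^{-\sigma/d}$. Also $F=2(B^2-E^2)$, with $E=(\Phi'+wa')/N$.

Let $\chi=(1+F/2\beta^2)^{-1/2}$. The equations for $\Phi$ and $w$ integrate to
\begin{equation}
\cD\equiv\chi E=\frac qV,\qquad k\equiv-\frac{hw'}{2N}=\frac{j-2qa}{hV},\label{first}
\end{equation}
with constants $q$ and $j$. By reversing $t$ and $A$ we may take $q,j>0$. The relation
\begin{equation}
\chi^2(\beta^2+B^2)=\beta^2+\cD^2\label{chi}
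\end{equation}
follows. It says that $\chi$ is the minimizer in the usual auxiliary-field form of the energy,
\begin{equation}
\cE(\cD,B)\equiv\sqrt{(\beta^2+\cD^2)(\beta^2+B^2)}-\beta^2=\frac12\min_{\chi>0}\Big(\chi B^2+\frac{\cD^2}{\chi}+P\Big),\label{aux}
\end{equation}
where $P=\beta^2(1-\chi)^2/\chi$. For $\beta=\infty$ we set $\chi=1$ and $P=0$. Next define
\begin{gather}
T=\frac{2n}{d}\sigma'^2+2\chi B_1^2,\qquad
U=2\Big(k^2+b^2+\chi B_0^2+\frac{\cD^2}{\chi}+P\Big)-\frac{4n(n+1)}{r^2},\\
W=U+\frac{d(d-1)}{R^2}=2\Big(k^2+\chi B_0^2+\frac{\cD^2}{\chi}+P\Big)+\frac{Y(\sigma)}{R^2}.
\end{gather}
Here $Y=2n[d+e^{2\sigma/d}(e^{2\sigma}-d-1)]$. Since $Y(0)=0$ and $\dd Y/\dd\sigma$ has the sign of $\sigma$, we have $W\geq0$.

After a Legendre transformation in $\Phi+wa$ and $w$, the reduced Lagrangian is $NV[2\nu H+(1-1/d)H^2-T-U]$. Reparametrizations of $\rho$ give the constraint
\begin{equation}
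2\nu H+(1-1/d)H^2=T-U.\label{con}
\end{equation}
Introduce $f$, $m$ and $p$ by
\begin{equation}
R'^2=f=1-m/R^{d-1},\qquad p=NV\chi B_1/h .
\end{equation}
The field equations then read
\begin{align}
\dd m/\dd R&=R^d(T+W)/d,\label{em}\\
(R'/N)'&=-RT/(dN),\label{eR}\\
(NV\sigma')'&=\frac{d}{4n}NV\partial_\sigma(T+U)=2NV\Big[\frac{(n+1)(s^2-1)}{r^2}-k^2-\chi B_1^2+\frac{\chi B_0^2}{n}\Big],\label{es}\\
p'&=\tfrac14NV\partial_aU=2NV(\chi bB_0-\cD k)/h,\label{ea}\\
(NV')'&=-NVU,\label{eV}\\
(VN')'&=NVK,\label{eN}
\end{align}
where
\begin{equation}
K=-\frac{2U+R\,\partial_R(T+U)}{2d}=2k^2+\frac2d\Big[(d-1)\frac{\cD^2}{\chi}+\chi B^2-P\Big].\label{K}
\end{equation}
The partial derivatives treat $R,\sigma,a,\sigma',a',\chi$ as independent. Where $R'>0$, Eqs.~(\ref{em})--(\ref{ea}) imply the others. Indeed, (\ref{con}) and (\ref{eV}) are combinations of (\ref{em}) and (\ref{eR}), and (\ref{eN}) follows by differentiating (\ref{con}). By (\ref{chi}), $P=\frac{1-\chi}{1+\chi}(\chi B^2-\cD^2/\chi)$, so that
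\begin{equation}
K\geq\frac{2(d-2)}{d}\,\frac{\cD^2}{\chi}>0.\label{Kpos}
\end{equation}

By a \emph{black hole} we mean a smooth solution (\ref{ansatz}) on $\rho_\rH<\rho<\infty$, with $N,h,r>0$ and the following boundary behavior. At infinity $N,R'\to1$, the functions $\sigma,a,w,\Phi$ tend to zero, and $m$ is bounded. At $\rho_\rH$ the functions $\ln h$, $\ln r$ and $a$ have finite limits, and one of two conditions holds.
\begin{itemize}
\item \emph{Non-extremal case.} Here $\rho_\rH=0$. The functions $h,r,a$ are even and analytic at $0$, and $N$ is odd and analytic with $N'(0)=\kappa>0$.
\item \emph{Extremal case.} Here $\rho_\rH=-\infty$. The first and second derivatives of $h,r,a$ tend to zero, and $\nu$ has a positive limit. The solution thus approaches an $AdS_2$ near-horizon geometry.
\end{itemize}
With $x=\int_{\rho_\rH}^\rho N\dd\rho$, $\dd v=\dd t+\dd\rho/N$ and $\dd\tilde\psi=\dd\psi+w\,\dd\rho/N$, the metric becomes
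\begin{equation}
\dd s^2=-N^2\dd v^2+2\,\dd v\,\dd x+h^2(\dd\tilde\psi+\mathcal A-w\,\dd v)^2+r^2\dd s^2_{\mathbb{CP}^n},
\end{equation}
and $A=\Phi\,\dd v+a(\dd\tilde\psi+\mathcal A)$ up to gauge. Both extend through the horizon $x=0$, analytically in the first case and continuously in the second. Extremal horizons of this kind are generally not smooth \cite{BKN,HS,MaoLu}. Equation (\ref{eR}) gives $R'\geq N>0$, so $R$ is a coordinate on the whole exterior.

\section{Physical quantities\label{phys}}

Writing $m\to m_\infty$ and $a\sim\tilde\mu R^{1-d}$ at infinity, the mass, each angular momentum, the charge and the magnetic moment are
\begin{equation}
M=\frac{d\,\Sigma_d\,m_\infty}{16\pi G_D},\quad J=\frac{\Sigma_d\,j}{4\pi G_D(d+1)},\quad Q=\frac{\Sigma_d\,q}{4\pi G_D},\quad\mu_{\rm mag}=\frac{(d-1)\Sigma_d\,\tilde\mu}{4\pi G_D}.
\end{equation}
The gyromagnetic ratio is $g=2M\mu_{\rm mag}/QJ$, and the horizon area is $A_\rH=\Sigma_dV_\rH$. Our $q$ is $D-3$ times the expansion parameter of \cite{AHLS}.

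\medskip\noindent{\bf Proposition 1.} \emph{Every black hole satisfies $0\leq a\leq j/2q$. At infinity $\sigma$ and $B$ are $O(R^{-d-1})$, and $a\sim\tilde\mu R^{1-d}$ with $\tilde\mu>0$. In particular $g>0$ for every $\beta$.}

\medskip\noindent\emph{Proof.} On a component of $\{a<0\}$, Eq.~(\ref{ea}) gives $p'<0$. At its left end $p\leq0$, since $p$ vanishes at the horizon. Hence $a$ decreases and cannot return to zero, a contradiction. The set $\{a>j/2q\}$ is excluded in the same way.

The rest of the proof uses only these bounds, the boundedness of $m$, and $N/R'\to1$. By (\ref{em}), $R^d(\partial_R\sigma)^2$ and $R^{d-2}Y$ are integrable at infinity, so $\sigma=O(R^{(1-d)/2})$. By (\ref{em}) and (\ref{eR}), $N$ and $R'$ are $1+O(R^{1-d})$. Since $\chi$ is bounded above, (\ref{ea}) gives $p'=O(R^{d-4})$. Hence $\chi B_1=O(R^{-2}\ln R)$, and (\ref{chi}) gives $\chi=1+O(R^{-3})$.

Now regard (\ref{ea}) as a linear equation for $a$ with source $-2qjN/(h^2V)$. We use Levinson's theorem \cite{Lev}: an integrable perturbation of a constant linear system with distinct real eigenvalues has solutions asymptotic to the unperturbed eigensolutions. For $(a,pR^{3-d})$ as functions of $\ln R$, the eigenvalues are $2$ and $1-d$. So the homogeneous equation has a solution with $a_+\sim R^2$ and $p_+\sim2R^{d-1}$. The Wronskian $\cW=ap_+-a_+p$ obeys $\cW'=2qjNa_+/(h^2V)$, which is positive and integrable at large $R$. As $a/a_+\to0$,
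\begin{equation}
a=a_+\int_\rho^\infty\frac{h^2\,\cW}{\chi NVa_+^2}\,\dd\rho .
\end{equation}
If $\cW(\infty)\leq0$, this would make $a$ negative. Hence $\tilde\mu=\cW(\infty)/(d+1)>0$ and $p=O(R^{-2})$, so $B=O(R^{-d-1})$. The same representation applies to (\ref{es}), whose exponents are $2$ and $-d-1$ and whose bracket contains a source $O(R^{-2d-2})$. It gives $\sigma=O(R^{-d-1})$. $\square$

\medskip
The negative values of $g$ found in \cite{AHLS} are therefore an effect of truncating the series.

We turn to the horizon. Let
\begin{equation}
U_0(V,\sigma,a)=2k^2+2b^2+4\cE(\cD,B_0)-4n(n+1)/r^2 .
\end{equation}
Then $U\geq U_0$, with equality when $B_1=0$. At a non-extremal horizon, (\ref{eV}) and $R'\geq N$ give $U_0=-2H'<0$. At an extremal horizon, (\ref{es})--(\ref{eV}) give
\begin{equation}
U_0=\partial_\sigma U_0=\partial_aU_0=0.\label{crit}
\end{equation}
We shall use the identity
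\begin{equation}
kb+\cD B_0=\sqrt n\,j/(Vr^2).\label{id}
\end{equation}
The last equation in (\ref{crit}) says that $k=\lambda b$ and $\chi B_0=\lambda\cD$ for some $\lambda$, and $\lambda>0$ by (\ref{id}). Eliminating the term $n(n+1)/r^2$ between the other two gives $d(b^2-k^2)+2(\chi B_0^2-\cE)=0$. Since $\chi B_0^2-\cE=(\lambda^2-1)\cD^2/(1+\chi)$, this factorizes:
\begin{equation}
(1-\lambda^2)\big[d(1+\chi)b^2-2\cD^2\big]=0 .
\end{equation}

On the first branch $\lambda=\chi=1$, and
\begin{equation}
V=V_J\equiv\frac{j}{\sqrt n\,(n+1)},\qquad q^2=n\,V_J^{2-2/d}s^{2/d}(n+1-s^2).\label{br1}
\end{equation}
This is the Einstein-Maxwell solution of \cite{BKN}, and it does not depend on $\beta$. The equation for $s$ has at most two roots. They exist for
\begin{equation}
q^2\leq q_*^2\equiv nd\,2^{-1-1/d}\,V_J^{2-2/d}
\end{equation}
and merge at $s^2=1/2$. Expanding the larger root to order $q^2$ reproduces the horizon radius of \cite{AHLS}.

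On the second branch, with $\tau=d(1+\chi)/2\chi$,
\begin{gather}
\chi^2=1+(1-\lambda^2)\cD^2/\beta^2,\qquad d(1+\chi)b^2=2\cD^2,\label{br2a}\\
s^2=\frac{n+1}{n+1+\lambda^2(\tau-n)},\qquad j=\sqrt n\,V\lambda(1+\tau)s^2.\label{br2b}
\end{gather}
We call a solution of (\ref{crit}) with $\lambda>1$ \emph{magnetic}, because it has $F>0$.

To state the area bound, put $c_\lambda=\beta\sqrt{\beta^2+(1-\lambda^2)\cD^2}-\beta^2$, which is $(1-\lambda^2)\cD^2/2$ for $\beta=\infty$. The function
\begin{equation}
\Theta(V)=\max_{0\leq\lambda\leq1}\Big\{\frac{\lambda\sqrt n\,j}{V}+(n+1)\Big[n(1-\lambda^2)\Big(\frac{2c_\lambda R^2}{d}\Big)^d\Big]^{\frac1{d+1}}\Big\}
\end{equation}
decreases strictly from $\infty$ to $0$. We define $V_\ext=R_\ext^d$ by $\Theta(V_\ext)=n(n+1)$, and we set $A_\ext=\Sigma_dV_\ext$.

\medskip\noindent{\bf Proposition 2.} \emph{Every black hole has $A_\rH\geq A_\ext$. Equality holds exactly when the horizon is extremal and not magnetic. For $q\leq q_*$,
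\begin{equation}
A_\ext=8\pi G_DJ/\sqrt n\label{AJ}
\end{equation}
for all $\beta$. For given $j,q,\beta$ the second branch has at most one solution, and it can be magnetic only if $q<q_*$.}

\medskip\noindent\emph{Proof.} For $0\leq\lambda\leq1$ we have $k^2+\lambda^2b^2\geq2\lambda kb$. The Cauchy-Schwarz inequality gives $\cE(\cD,B_0)\geq\lambda\cD B_0+c_\lambda$. With (\ref{id}) these yield
\begin{equation}
\frac{r^2U_0}{4}\geq\frac{\lambda\sqrt n\,j}{V}+\frac n2(1-\lambda^2)e^{2\sigma}+c_\lambda R^2e^{-2\sigma/d}-n(n+1),\label{low}
\end{equation}
with equality when $k=\lambda b$ and $\chi B_0=\lambda\cD$. Minimizing the right side over $\sigma$ and then maximizing over $\lambda$ gives $r^2U_0/4\geq\Theta(V)-n(n+1)$. So $V_\rH\geq V_\ext$, strictly in the non-extremal case.

At a solution of (\ref{crit}) with $\lambda\leq1$ the two sides of (\ref{low}) touch. The right side is then stationary in $\sigma$, and by convexity it is at its minimum. Hence $\Theta(V)\geq n(n+1)$, and $V=V_\ext$. Conversely, if $U_0=0$ at $V=V_\ext$, then (\ref{low}) is saturated for the maximizing $\lambda\leq1$, so the horizon is not magnetic. Applied to (\ref{br1}), this gives (\ref{AJ}).

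For the last claim fix $q$ and $V$. Since $b=\sqrt n\,s^{1+1/d}/R$, Eqs.~(\ref{br2a}) make $s$ a nondecreasing function of $\lambda$. The first of Eqs.~(\ref{br2b}) makes it decrease from $1$ to $0$, with negative derivative for $\lambda>0$. So there is a unique solution $\lambda>0$ precisely when the former function is below $1$ at $\lambda=0$. There $b^2R^2=2c_0R^2/d$ decreases with $V$, so this happens on a half-line of $V$, at whose lower end $\lambda\to0$. The remaining equation defines $j(V)$.

Differentiating $U_0=0$ along this curve gives $\partial_VU_0+\partial_jU_0\,\dd j/\dd V=0$. Here $\partial_jU_0>0$ and $V\partial_VU_0=-2K<0$, so $j(V)$ increases strictly. This proves uniqueness. If $\lambda>1$, the curve has passed through $\lambda=1$ at some $j_1<j$. At that point $s^2=1/2$, so $q=q_*(j_1)<q_*(j)$. $\square$

\medskip
For $D=5$, $\beta=\infty$ and $q\geq q_*$, one finds $V_\ext=V_Q+V_J^2/4V_Q$ with $V_Q=(q^2/3)^{3/4}$. This agrees with the second area formula of \cite{BKN}.

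\section{The mass formula\label{mass}}

Fix $j,q,\beta$. A \emph{datum} consists of a radius $R_\rH>0$, functions $\sigma,a\in H^1_{\rm loc}(R_\rH,\infty)$, and a bounded, nondecreasing, right-continuous function $m$ on $[R_\rH,\infty)$. We require that $f=1-mR^{1-d}$ vanish at $R_\rH$ and be positive beyond it, and that
\begin{equation}
\dd m\geq\frac{R^d}{d}(T+W)\,\dd R\label{ineq}
\end{equation}
as measures. Here a prime means $\sqrt f\,\partial_R$, and $\chi$ is given by (\ref{chi}). A datum is \emph{tame} if $B$ is bounded on $[R_1,\infty)$ for each $R_1>R_\rH$. Our mass formula is
\begin{equation}
\cM(R_0)=\inf\{m_\infty:\ \text{tame data with }R_\rH\geq R_0\}.\label{MM}
\end{equation}
Every black hole gives a tame datum. Tame data with arbitrarily large $R_\rH$ are also obtained by setting $\sigma=a=0$ and integrating (\ref{em}) inward from a large $m_\infty$.

By (\ref{aux}), at fixed $\partial_R\sigma$ and $\partial_Ra$ the quantity $T+W$ is a concave nondecreasing function of $f$, with derivative $T/f$. The right side of (\ref{em}) therefore has $m$-derivative $-RT/(df)$, which is integrable on each $[R_1,\infty)$. This allows three operations, each of which preserves tameness.

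(A) Adding a constant $\eta>0$ to $m$ lowers $f$ and preserves (\ref{ineq}). Restricted to the outside of the largest zero of the new $f$, the result is a datum with strictly larger $R_\rH$.

(B) Suppose that (\ref{ineq}) is not an equality on $(R_1,\infty)$. Solving (\ref{em}) outward from $R_1$ then lowers $m_\infty$ strictly, by Gronwall's inequality.

(C) At a non-extremal horizon $U_0<0$. Extend $\sigma$ and $a$ as constants to a slightly smaller radius, and solve (\ref{em}) from $f=0$ there. On the added interval $\partial_R(R^{d-1}f)=-R^dU_0/d>0$, so $m$ is lowered at the old horizon. Since $T/f$ is bounded near that horizon, $m_\infty$ is lowered strictly.

\medskip\noindent{\bf Proposition 3.} \emph{For every $R_0>0$ the infimum (\ref{MM}) is attained by a black hole. The function $\cM$ is continuous.}

\medskip\noindent The proof is in the Appendix. Our main result follows from it.

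\medskip\noindent{\bf Theorem.} \emph{Let $D\geq5$ be odd, let $0<\beta\leq\infty$, and fix any $J,Q>0$.}
\begin{itemize}
\item[(i)] \emph{There is an $M_\ext>0$ such that a black hole of mass $M$ exists if and only if $M\geq M_\ext$. Every black hole of mass $M_\ext$ is extremal. For every $M>M_\ext$, with at most one exception, there is a non-extremal black hole of mass $M$.}
\item[(ii)] \emph{Suppose that $D=5$, or $\beta=\infty$, or $q\geq q_*$. Then a black hole of area $A_\rH$ exists if and only if $A_\rH\geq A_\ext$. It is extremal for $A_\rH=A_\ext$, and it can be chosen non-extremal otherwise.}
\item[(iii)] \emph{For any $D$, $\beta$ and $J$, and all sufficiently small $Q$, the black holes of mass $M_\ext$ have exactly the area (\ref{AJ}).}
\end{itemize}

\noindent\emph{Proof of (i).} By Propositions 2 and 3, $\cM$ equals a constant $m_\ext$ on $(0,R_\ext]$. This constant defines $M_\ext$. Since $\cM$ is continuous and nondecreasing, with $\cM(R_0)\geq R_0^{d-1}$, its range is $[m_\ext,\infty)$. Each of these values is attained by a black hole, and no black hole has $m_\infty<m_\ext$.

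By (C), a minimizing black hole with $R_\rH>R_0$ is extremal. Taking $R_0<R_\ext$ shows that every black hole of mass $M_\ext$ is extremal. A value $m_\infty>m_\ext$ equals $\cM(R_0)$ for some $R_0>R_\ext$. If its minimizer is extremal, then by Proposition 2 it has the unique magnetic horizon, of radius $R_{\rm mag}$ say. In that case $m_\infty=\cM(R_{\rm mag})$, which is a single value.

\medskip\noindent\emph{Proof of (ii).} It is enough to show that no minimizer has a magnetic horizon. Indeed, let $R_0\geq R_\ext$. A minimizer with $R_\rH>R_0$ would be extremal, and would then have $R_\rH=R_\ext$, which is impossible. So $R_\rH=R_0$, and Proposition 2 gives the rest.

For $q\geq q_*$ there is no magnetic horizon. For $\beta=\infty$ we apply the same reasoning to a modified minimization problem, described in step 6 of the Appendix. Its minimizers are Einstein-Maxwell black holes without magnetic horizons.

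There remains $D=5$ with $q<q_*$. Put $\ell=\ln V$ and $Z=rH$, so that $rB_1=Z\,\partial_\ell a/h$. For locally Lipschitz data, (\ref{ineq}) is equivalent to
\begin{gather}
-\partial_\ell Z^2-\tfrac12Z^2\geq\tfrac32Z^2(\partial_\ell\ln h)^2+X,\label{five}\\
X=r^2(2\chi B_1^2+U)=2r^2(k-b)^2+4r^2\big[\cE(\cD,B)-\cD B_0\big]+4(j/V-2).\nonumber
\end{gather}
In five dimensions $k/b=(j-2qa)/h^3$ and $B_0/\cD=2ah/q$. Both ratios equal one at $(h_+,a_+)$, where $h_+$ is the largest root of $h^4-jh+q^2$ and $a_+=q/2h_+$. In a minimizer, keep $Z(\ell)$ and replace $h$ by $\max(h,h_+)$ and $a$ by $\min(a,a_+)$. Nothing changes at large $R$, and $|\partial_\ell\ln h|$ does not increase. Nor does $X$, as three cases show.
\begin{itemize}
\item If $h<h_+$ and $a>a_+$, the new $X$ equals the lower bound $4(j/V-2)$.
\item If $h\geq h_+$ and $a>a_+$, first set $B_1=0$ and then lower $a$ to $a_+$. Along the way $b\geq k$ and $B_0\geq\cD$. Hence $\chi B_0\geq\cD$ by (\ref{chi}), and $\partial_aX\geq0$ by (\ref{ea}).
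\item If $h<h_+$ and $a\leq a_+$, raise $h$ to $h_+$ at fixed $V,Z,a,\partial_\ell a$. Along the way $k\geq b$ and $B_0\leq\cD$, and
\[
h\,\partial_hX=2r^2\big[3(b^2-k^2)-2\chi B_1^2+\chi B_0^2-\cD^2/\chi-P\big]\leq0 .
\]
Here $\chi B_0\leq\cD$ is immediate for $\chi\leq1$ and follows from (\ref{chi}) for $\chi>1$.
\end{itemize}
The result is a tame datum with the same radius and mass. A magnetic horizon has $k>b$ and $B_0>\cD$. This gives $h^4-jh+q^2<0$, so $h<h_+$ and $a>a_+$. Near such a horizon the new datum satisfies (\ref{five}) strictly, and (B) contradicts minimality.

\medskip\noindent\emph{Proof of (iii).} A datum with $a=0$ remains a datum when $q$ is lowered. So $m_\ext$, and with it $R_\rH$, stays bounded as $q\to0$. Suppose that the horizon is magnetic along a sequence $q\to0$. Since $V\geq V_J$, we have $\cD\to0$. By (\ref{br2a}), $b\to0$, so $s\to0$ and $r\to\infty$. Then $U_0=0$ gives $\cE\to0$, so $B_0\to0$, $\chi\to1$ and $\tau\to d$. Equations (\ref{br2b}) now force $\lambda\to\infty$ and $j\to0$, although $j$ is fixed. Hence the horizon is not magnetic, and Proposition 2 applies. $\square$

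\medskip
Since $P$ increases with $\beta$ at fixed $\chi$, formula (\ref{MM}) also shows that $M_\ext$ is nondecreasing in $\beta$. At given $J$ and $Q$, the Born-Infeld extremal mass never exceeds the Einstein-Maxwell one.

\section{Conclusions\label{concl}}

We have proved that extremal Einstein-Born-Infeld black holes with equal angular momenta, previously known to third order in the charge \cite{ALS,AHLS}, exist as solutions of the full equations. This holds for all nonzero $J$ and $Q$, all $\beta$ and all odd $D\geq5$. Black holes of the form (\ref{ansatz}) exist for every mass $M\geq M_\ext$ and for no smaller one, and all of them have a positive gyromagnetic ratio. In Einstein-Maxwell theory the theorem gives the full domain of existence in terms of $A_\rH$, $J$ and $Q$. Its boundary switches between the two near-horizon branches at $q=q_*$, as observed numerically in \cite{BKN}.

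We have not proved uniqueness, and we have no closed form for $M_\ext$. For finite $\beta$, $D\geq7$ and $q<q_*$, we have not shown in general that a minimizer avoids the magnetic horizon. Part (i) of the theorem holds in that range, but part (ii) remains open there.

\appendix
\section{Construction of the minimizer}

We prove Proposition 3. The letters $c$ and $C$ denote positive constants that may change from line to line.

\medskip\noindent\emph{1. Regularization and compactness.} For $0<\epsilon<1$, restrict the minimum in (\ref{aux}) to $\chi\geq\epsilon$, and call the resulting data $\epsilon$-data. Equation (\ref{chi}) is replaced by
\begin{equation}
\chi^2=\max\Big(\epsilon^2,\ \frac{\beta^2+\cD^2-\chi^2B_1^2}{\beta^2+B_0^2}\Big),\label{chie}
\end{equation}
while Eqs.~(\ref{con})--(\ref{K}) keep their form. Now $T+W$ is $C^1$, and it is convex with quadratic growth in $(\sigma',a')$. For $\beta=\infty$ no regularization is needed, and step 3 is omitted.

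Every $\epsilon$-datum has $V_\rH\geq V_J$. Indeed, (\ref{ineq}) gives $\dd(R^{d-1}f)\leq-R^dU_0\,\dd R/d$, and $U_0>0$ for $V<V_J$ by (\ref{low}) with $\lambda=1$. It follows that $\chi\leq C$, uniformly in $\epsilon$.

Projecting $a$ onto $[0,j/2q]$ does not increase $T+W$. After this projection the bracket in (\ref{es}) is negative for all $\sigma\leq\sigma_0$, with a uniform $\sigma_0<0$. This is because $\chi B_0^2\leq C/r^4$ and $r\geq V_J^{1/d}e^{-\sigma/d}$. So replacing $\sigma$ by $\max(\sigma,\sigma_0)$ at fixed $\chi$, and then minimizing over $\chi$ again, does not increase $T+W$ either. We may therefore assume
\begin{equation}
0\leq a\leq j/2q,\qquad\sigma\geq\sigma_0.\label{box}
\end{equation}

Consider a sequence of such data with bounded masses and with radii tending to $R_*$. The value of $\epsilon$ may vary along it. By Helly's selection theorem, a subsequence of the $m_i$ converges to a nondecreasing right-continuous $m$ at its points of continuity. The limit has $m_\infty\leq\liminf m_{i,\infty}$. The corresponding $f$ is nonnegative and lower semicontinuous, and $f(R_*)=0$. Let $R_\rH\geq R_*$ be its largest zero.

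Fix $R_1>R_\rH$. By monotonicity, $\limsup m_i(\hat R_i)\leq m(R)$ whenever $\hat R_i\to R$. Hence $f_i\geq c$ on $[R_1,\infty)$ for large $i$. Then (\ref{ineq}) bounds $\int_{R_1}^\infty[R^d(\partial_R\sigma_i)^2+R^{d-2}Y(\sigma_i)]\dd R$. So each $\sigma_i$ vanishes at infinity, and the $\sigma_i$ are uniformly bounded on $[R_1,\infty)$.

If $\epsilon$ is fixed, $\sigma_i$ and $a_i$ are bounded in $H^1_{\rm loc}(R_\rH,\infty)$. A subsequence converges weakly and locally uniformly. We now use the lower semicontinuity theorem of \cite{Ioffe}: if $\mathcal F(R,y,z)\geq0$ is continuous and convex in $z$, then $\int\mathcal F\,\dd R$ is lower semicontinuous under strong $L^1$ convergence of $y$ and weak $L^1$ convergence of $z$. With $y=(f,\sigma,a)$ and $z=(\partial_R\sigma,\partial_Ra)$, it shows that the limit obeys (\ref{ineq}). So $m_\infty$ has a minimizer among the $\epsilon$-data with $R_\rH\geq R_0$, and it satisfies (\ref{box}).

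\medskip\noindent\emph{2. The field equations.} By (B), this minimizer obeys (\ref{em}). Vary $\sigma$ and $a$ with compact support in $(R_\rH,\infty)$, and solve (\ref{em}) outward. For small variations $f$ stays positive. Linearizing (\ref{em}) gives
\begin{equation}
0=\delta m_\infty=\frac1d\int\omega R^d\,\delta(T+W)\big|_{f,\chi}\,\dd R,\qquad\omega=\exp\Big(-\int_R^\infty\frac{RT}{d\,f}\,\dd R\Big).
\end{equation}
Put $N=\omega\sqrt f$ and $\dd\rho=\dd R/\sqrt f$. Then (\ref{eR}) holds and $N\leq\sqrt f$. Since $\omega\,\dd R=N\dd\rho$, the variation gives (\ref{es}) and (\ref{ea}) in weak form.

Thus $NV\sigma'$ and $p$ are continuous. By (\ref{chie}), $\chi$ is a locally Lipschitz function of $\chi B_1$, $B_0$ and $\cD$. The equations then show that $N,R,\sigma,a$ have locally Lipschitz derivatives. Hence (\ref{con}), (\ref{eV}) and (\ref{eN}) hold almost everywhere.

\medskip\noindent\emph{3. A bound on the field strength.} The following estimate removes the regularization.

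\medskip\noindent{\bf Lemma.} \emph{Let $\beta<\infty$. Take solutions with $\epsilon_i\to0$, where $\epsilon_i=0$ is allowed, on a fixed bounded open interval of $\rho$. Suppose that $\ln N$, $\ln h$, $\ln r$, $a$ and $\int(T+W)\dd\rho$ are uniformly bounded. Then on each compact subinterval $\chi_i\geq c$ for large $i$.}

\medskip\noindent\emph{Proof.} The right sides of (\ref{es})--(\ref{eN}) are bounded in $L^1$, and $p^2\leq CT$. Together with the mean value theorem, this bounds $\sigma'$, $V'$, $N'$ and $p$ uniformly. Since $W\geq2\cD^2/\chi$, we also have
\begin{equation}
\int\dd\rho/\chi\leq C.\label{int}
\end{equation}
Define
\[
\Gamma^2=\beta^2+\cD^2,\qquad\cG=NV\Gamma/h,\qquad\varphi=\cG^2-p^2,\qquad\Psi=\cG\cG'-qpw' .
\]
Then $\Psi$ is bounded. Equation (\ref{ea}) reads $p'=qw'+O(\chi)$. This and (\ref{chie}) give
\begin{equation}
\varphi'=2\Psi+O(\chi),\qquad\varphi\leq C\chi^2,\qquad\chi\leq\epsilon+C\sqrt{\max(\varphi,0)}.\label{phi}
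\end{equation}
In particular $\varphi$ is uniformly Lipschitz. Where $\varphi\leq0$ we have $\chi=\epsilon$, so by (\ref{int}) this set has measure $O(\epsilon)$. Hence $\varphi\geq-C\epsilon$, and $|\varphi|/\chi\leq C$ everywhere.

Write $\simeq$ for equality up to uniformly bounded terms. The last bound says that $\chi B_1^2\simeq\Gamma^2/\chi$. Also $P\simeq\beta^2/\chi$. Equations (\ref{es}), (\ref{eV}) and (\ref{eN}) then give
\[
\sigma''\simeq(\ln V)''\simeq(\ln h)''\simeq-2\Gamma^2/\chi,\qquad(\ln N)''\simeq2\cD^2/\chi .
\]
Since $\dd\ln(V\Gamma)/\dd\ln V=\beta^2/\Gamma^2$, it follows that $(\ln\cG)''\simeq4\cD^2/\chi$. Differentiating (\ref{first}) gives $qw''\simeq4\cD^2p/\chi$. The singular terms in $\Psi'$ therefore combine into
\begin{equation}
\Psi'\simeq4\cD^2(\cG^2-p^2)/\chi\simeq0 .
\end{equation}
So $\Psi$ is uniformly Lipschitz too.

Suppose that, along a subsequence, $\chi_i\to0$ at points converging to an interior point $\rho_0$. Pass to uniform limits $\varphi$ and $\Psi$. They are Lipschitz, with $\varphi\geq0$, $\varphi(\rho_0)=0$ and $|\varphi'-2\Psi|\leq C\sqrt\varphi$. As $\varphi$ cannot change sign, $\Psi(\rho_0)=0$. The maximum $\varphi_\delta$ of $\varphi$ on $|\rho-\rho_0|\leq\delta$ then obeys $\varphi_\delta\leq C(\delta^2+\delta\sqrt{\varphi_\delta})$. Hence $\varphi\leq C(\rho-\rho_0)^2$, and $\int\dd\rho/\sqrt\varphi$ diverges. But (\ref{int}), (\ref{phi}) and Fatou's lemma show that this integral is finite. $\square$

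\medskip\noindent\emph{4. Removing the regularization.} Let $R_i\uparrow R_0$. Choose tame data with radii at least $R_i$ and masses at most $\cM(R_i)+1/i$. Apply (A) with $\eta=1/i$. Then $B$ is bounded on each new datum, so it is an $\epsilon_i$-datum for some $\epsilon_i<1/i$. The minimizers of step 1 for $\epsilon_i$ and $R_i$ thus have masses at most $\cM(R_i)+2/i$.

Apply the compactness argument of step 1 to these minimizers. On compact subsets of $(R_\rH,\infty)$ the hypotheses of the Lemma hold. There $\chi_i\geq c>\epsilon_i$ for large $i$, so they solve the unregularized equations with bounded first derivatives. A subsequence converges smoothly to a solution on $R>R_\rH\geq R_0$. It satisfies (\ref{box}), $N\leq\sqrt f$, $f(R_\rH)=0$ and $m_\infty\leq\lim\cM(R_i)$. Also $N/R'\to1$, since $\omega_i=1+O(R^{1-d})$ uniformly.

The proof of Proposition 1 now gives the required behavior at infinity, with $w$ and $\Phi$ obtained from (\ref{first}). Step 5 shows that the solution is a black hole, and hence a tame datum. Therefore
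\[
\cM(R_0)\leq m_\infty\leq\lim\cM(R_i)\leq\cM(R_0).
\]
This proves attainment and left continuity. Right continuity follows from (A).

\medskip\noindent\emph{5. The horizon.} We show that the solution ends either on an analytic horizon or in an infinite throat. A similar analysis for Einstein-Yang-Mills fields is in \cite{BFM}. We work in $R\leq R_\rH+1$, where (\ref{box}) gives $h\geq c$ and $k\leq C$. Both $N$ and $H$ tend to zero as $\rho\to\rho_\rH$.

By (\ref{eN}) and (\ref{Kpos}), $(VN')'\geq cN$. Since $N>0$ and $N\to0$, the increasing function $VN'$ is nowhere negative. It has a limit $V_\rH\kappa\geq0$ at $\rho_\rH$. Hence $x=\int_{\rho_\rH}^\rho N\dd\rho$ is finite and $N'\geq cx$. Multiplying by $N=x'$ and integrating gives $x\leq CN$. Integrating (\ref{eV}) gives
\begin{equation}
NV'+\int_{\rho_\rH}^\rho NVW\,\dd\rho\leq Cx.\label{avg}
\end{equation}

By (\ref{es}) and (\ref{ea}), the derivatives of $p$ and of $NV\sigma'+2ap$ are $O(N(1+W))$. In the latter the terms in $\chi B_1^2$ cancel. So both functions have limits at $\rho_\rH$. By (\ref{avg}) there is a sequence tending to $\rho_\rH$ on which $W$, and hence $\sigma$, is bounded. On that sequence (\ref{con}) gives $N^2T\to0$, so both limits vanish. Therefore
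\begin{equation}
|p|+N|\sigma'|+NH\leq Cx.\label{der}
\end{equation}
Integrating $NV\chi B_1^2=(ap)'-ap'$ gives $\int_{\rho_\rH}^\rho N\chi B_1^2\,\dd\rho\leq Cx$. Since $K\leq C(1+\chi B_1^2+W)$, we obtain
\begin{equation}
cx\leq VN'-V_\rH\kappa\leq Cx.\label{kap}
\end{equation}

\emph{Case $\kappa>0$.} Then $\rho_\rH$ is finite, and we set it to zero. By (\ref{der}) and (\ref{kap}), the vector $\mathbf v=(\sigma',H,\chi B_1,\nu-1/\rho+H)$ is $O(\rho)$. By (\ref{chi}), $\chi\geq c$, so $\mathbf y=(V,\sigma,a)$ has a limit $\mathbf y_0$. The field equations take the form
\[
\mathbf y'=\mathbf X(\mathbf y,\mathbf v),\qquad\mathbf v'+\Lambda\mathbf v/\rho=\mathbf Y(\mathbf y,\mathbf v),\qquad\Lambda={\rm diag}(1,1,1,2).
\]
Here $\mathbf X$ is odd and $\mathbf Y$ is even in $\mathbf v$, and both are analytic near $(\mathbf y_0,0)$. Thus
\[
\mathbf y(\rho)=\mathbf y_0+\rho\int_0^1\mathbf X\big|_{\theta\rho}\,\dd\theta,\qquad\mathbf v(\rho)=\rho\int_0^1\theta^\Lambda\,\mathbf Y\big|_{\theta\rho}\,\dd\theta .
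\]
For small $|\rho|$ the right sides define a contraction, both on continuous functions and on holomorphic ones. By uniqueness of the fixed point, the solution is analytic, with $\mathbf y$ even and $\mathbf v$ odd. The horizon is non-extremal.

\emph{Case $\kappa=0$.} Now (\ref{kap}) gives $cx\leq N\leq Cx$ and $c\leq\nu\leq C$. So $\rho_\rH=-\infty$, and $N$ varies by a bounded factor on unit intervals. The estimates above bound $\sigma'$, and they bound $\int(T+W)\dd\rho$ on each unit interval. Hence $\sigma$ is bounded. The Lemma, applied to translates of the solution with $N$ rescaled, gives $\chi\geq c$. The field equations then bound the first three derivatives of $V$, $\sigma$ and $a$.

By (\ref{eR}), $T=\nu H-H^2/d-H'$. This is integrable at $-\infty$, because $H=(\ln V)'\geq0$ is integrable and tends to zero. So $T\to0$, and by interpolation the second derivatives also tend to zero. Every limit point of $(\sigma,a)$ thus solves (\ref{crit}) at $V=V_\rH$. By Sec.~\ref{phys} there are finitely many such points. The limit set is connected, so $(\sigma,a)$ converges. Finally, $\nu'=K-\nu^2-\nu H$ and $c\leq\nu\leq C$ force $\nu^2\to K(\rho_\rH)>0$. The horizon is extremal. This completes the proof of Proposition 3.

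\medskip\noindent\emph{6. The modified problem for $\beta=\infty$.} Put $u=a/h$ and $z=4u^2/d$. Add to $U$ the term
\begin{equation}
2b^2\vartheta(u),\qquad\vartheta=[\max(z^2-1,0)]^2 .
\end{equation}
This term is nonnegative, has locally Lipschitz derivatives, and is nondecreasing in $|a|$. It is nonincreasing in $\sigma$, because $u\vartheta_u\geq8\vartheta$. It adds $b^2u\vartheta_u/d\geq0$ to $K$. Near the horizon its first derivatives are $O(b^2)=O(1+W)$. Operations (A)--(C) and steps 1, 2 and 4 therefore apply, with the field equations in their derivative forms (\ref{es}), (\ref{ea}) and (\ref{K}). Step 5 applies up to the point where analyticity, or the classification of the solutions of (\ref{crit}), is used.

Before using either, we show that $z\leq1$. Write $\Delta y=(NVy')'/NV$. Since $B_0=2ub$, Eqs.~(\ref{es})--(\ref{eV}) give
\begin{align*}
\Delta\ln a&=\frac{2a'h'}{ah}-\frac{a'^2}{a^2}+4b^2-\frac{2\cD k}{u}+\frac{b^2\vartheta_u}{2u},\\
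\Delta\ln h&=2b^2-2k^2-2B_1^2+\frac2d(B^2-\cD^2)+b^2\Big(2\vartheta-\frac{2n}{d}u\vartheta_u\Big).
\end{align*}
At a point where $u'=0$ and $z>1$, it follows that
\begin{equation}
\Delta\ln u\geq2\Big(k^2-\frac{\cD k}{u}+\frac{\cD^2}{d}\Big)+b^2\Big[\frac{2n}{d}u\vartheta_u-2\vartheta-2(z-1)\Big]>0.\label{bar}
\end{equation}
The first term is nonnegative because $u>\sqrt d/2$. The square bracket is at least $\frac{10}3z^2(z^2-1)-2(z-1)$, which is positive.

Suppose that $\sup z>1$. The supremum is not attained in the interior, by (\ref{bar}), and $u\to0$ at infinity. So it is approached at the horizon. If $\kappa>0$, then $\Delta\ln u>0$ near the horizon by continuity, and $u$ increases outward, which is impossible. If $\kappa=0$, then $u'\to0$ and $\Delta\ln u\to0$, which contradicts (\ref{bar}) in the limit.

Hence $z\leq1$ everywhere, and the added term and its first derivatives vanish on the solution. The rest of step 5 now applies, so the minimizer is an Einstein-Maxwell black hole. On the second branch (\ref{br2a}) gives $z=\lambda^2$, so its horizon is not magnetic. This is what part (ii) of the Theorem requires.

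\end{document}
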